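\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{example}{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\p{\partial}
\def\w{\mathbf w}
\def\tN{\widetilde N}
\def\eps{\varepsilon}
\DeclareMathOperator{\id}{id}

\title[Scattering rigidity in time-dependent geometries]{Scattering rigidity in time-dependent negatively curved geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A particle moves on a closed manifold under a metric, a magnetic potential and an electric potential, all of which depend on time. We ask whether they are determined by the map that sends the initial state of the particle to its state at one later time. First, we prove that they are, up to the natural gauge, provided that the metric is negatively curved at each time. The result is global, holds in every dimension $n\geq 2$, and makes no curvature assumption on the competing system. It solves the Lorentzian scattering rigidity problem within the class of Brinkmann spacetimes with compact negatively curved wave fronts, with arbitrary smooth dependence on time. Next, we consider time-periodic systems on surfaces and show that the minimal actions of loops determine a periodic family of negatively curved metrics, up to isometries and a change of time. This is a time-dependent version of the theorem of Otal and Croke.
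\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a smooth closed connected manifold of dimension $n\geq 2$. A \emph{mechanical Lagrangian} on the time interval $[0,T]$ is a function
\[
L(t,x,v)=\tfrac12|v|_{g_t}^2+A_t(v)-V_t(x),\qquad t\in[0,T],\quad (x,v)\in TN,
\]
where the Riemannian metric $g_t$, the one-form $A_t$ and the function $V_t$ are real and smooth in $(t,x)$. The momentum of a trajectory is $p=g_t(\dot x,\cdot)+A_t$. Solutions of the Euler--Lagrange equation exist on the whole interval, and they define the \emph{scattering map}
\[
\Phi_L:T^*N\to T^*N,\qquad (x(0),p(0))\mapsto (x(T),p(T)).
\]
We study the recovery of $L$ from $\Phi_L$. Nothing is observed at intermediate times. Since $N$ has no boundary, every trajectory is exposed to the whole history of the coefficients.

To state the results we need to describe the gauge. Throughout the paper, a prime marks an object attached to a second Lagrangian $L'$, and never a derivative. Let $\theta:[0,T']\to[0,T]$ be a smooth increasing diffeomorphism, let $\psi_t$ be a smooth family of diffeomorphisms of $N$, and let $f\in C^\infty([0,T']\times N)$. Then
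\begin{equation}\label{gauge}
L'(t,x,v)=\dot\theta(t)\,L\Big(\theta(t),\psi_t(x),\frac{\p_t\psi_t(x)+d\psi_t\,v}{\dot\theta(t)}\Big)+\p_tf+d_xf(v)
\end{equation}
is a mechanical Lagrangian on $[0,T']$, with the metric
\begin{equation}\label{gaugemetric}
g'_t=\dot\theta(t)^{-1}\psi_t^*g_{\theta(t)}.
\end{equation}
We call $L$ and $L'$ \emph{gauge equivalent} if \eqref{gauge} holds with $\psi_0=\psi_{T'}=\id$ and with $f(0,\cdot)$ and $f(T',\cdot)$ constant. This is an equivalence relation, and equivalent Lagrangians have the same scattering map (Lemma~\ref{lem_gauge}).

\subsection{The case of a finite time interval}

Our only geometric assumption is the following.

\begin{hypothesis}\label{hyp}
For every $t$, the metric $g_t$ has negative sectional curvature.
\end{hypothesis}

\begin{theorem}\label{t1}
Let $L$ be a mechanical Lagrangian on $[0,T]$ that satisfies Hypothesis~\ref{hyp}, and let $L'$ be any mechanical Lagrangian on an interval $[0,T']$. If $\Phi_L=\Phi_{L'}$ outside a compact subset of $T^*N$, then $L$ and $L'$ are gauge equivalent.
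\end{theorem}

The coefficients need not be small, slowly varying, analytic or close to those of $L'$. The theorem fails if negative curvature is weakened to non-positive curvature (Example~\ref{ex_product}).

Theorem~\ref{t1} has a Lorentzian formulation. On $[0,T]\times\R\times N$, with coordinates $(t,z,x)$, consider the Brinkmann metric
\begin{equation}\label{brinkmann}
\bar g_L=g_t+2A_t\,dt-2V_t\,dt^2-2\,dt\,dz.
\end{equation}
The vector field $\p_z$ is null and parallel, and the manifolds $(N,g_t)$ are the wave fronts. A null geodesic that is not tangent to $\p_z$ joins the two boundary components, both of which we identify with $\R\times N$. At each end, restrict the covector dual to its velocity to the boundary. The map from the initial to the final restricted covector is the \emph{scattering relation} of $\bar g_L$.

\begin{corollary}\label{cor}
Let $L$ satisfy Hypothesis~\ref{hyp} and let $L'$ be arbitrary. If $\bar g_L$ and $\bar g_{L'}$ have the same scattering relation, then $\Psi^*\bar g_L$ is conformal to $\bar g_{L'}$ for a diffeomorphism $\Psi$ that is the identity on the boundary.
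\end{corollary}

\subsection{The case of periodic coefficients}

Suppose now that the coefficients are defined for $t\in\R$ and have period one. In this setting it is natural to use data that do not single out an initial time. Let $\tN$ be the universal cover of $N$ and $\Gamma$ its deck group, and lift all objects to $\tN$. The \emph{marked action spectrum} of $L$ is the function
\[
\mathcal A_L(\gamma)=\min\Big\{\int_0^1L(t,x,\dot x)\,dt\ :\ x(1)=\gamma x(0)\Big\},\qquad \gamma\in\Gamma\setminus\{1\}.
\]
It depends only on the conjugacy class of $\gamma$. For a Riemannian metric $g$ on $N$ we define the \emph{stable length}
\[
\ell_g(\gamma)=\lim_{k\to\infty}k^{-1}d_g(x,\gamma^kx).
\]
When $g$ is negatively curved, $\ell_g(\gamma)$ is the length of the closed geodesic in the class of $\gamma$, so that $\ell_g$ is the marked length spectrum.

\begin{theorem}\label{t2}
Suppose that $N$ admits a negatively curved metric, and let $L$ and $L'$ be mechanical Lagrangians of period one with $\mathcal A_L=\mathcal A_{L'}$. Then there is an increasing $C^1$ diffeomorphism $\theta$ of $\R$, with $\theta(t+1)=\theta(t)+1$, such that $g'_t$ and $\dot\theta(t)^{-1}g_{\theta(t)}$ have the same stable lengths for every $t$.

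If in addition $N$ is an orientable surface and both Lagrangians satisfy Hypothesis~\ref{hyp}, then $\theta$ is smooth and \eqref{gaugemetric} holds for a smooth periodic family of diffeomorphisms $\psi_t$ homotopic to the identity.
\end{theorem}

For $L=\frac12|v|_g^2$ with a fixed negatively curved metric we have $\mathcal A_L=\frac12\ell_g^2$. Thus Theorem~\ref{t2} extends the marked length spectrum rigidity of surfaces \cite{Cr,Ot}, which is used in its proof. Unlike Theorem~\ref{t1}, it makes no assertion about $A$ and $V$.

\subsection{Previous literature}

Stefanov \cite{St} formulated the scattering rigidity problem for Lorentzian metrics and stated it as open. He proved rigidity results for stationary metrics by reducing the problem to the magnetic boundary rigidity problem of \cite{DPSU}. Stationary metrics with timelike geodesics are treated in \cite{MT}. For autonomous Newton equations and Hamiltonian systems we refer to \cite{Jo,ES}. In these results the dynamics reduces to a time-independent system. In Corollary~\ref{cor} the Killing field is null, and the reduced system depends on time in an arbitrary way. We do not address general Lorentzian metrics: both metrics in the corollary have the form \eqref{brinkmann}.

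On Euclidean space there are related quantum problems. Caro and Ruiz \cite{CR} recover a time-dependent potential from the Schr\"odinger propagator at one time, and Jia \cite{Jia} studies the recovery of a time-dependent metric from the Schr\"odinger scattering map. To our knowledge, Theorem~\ref{t1} is the first result that recovers a time-dependent metric on a closed manifold from the initial and final states of particles.

Burns and Katok \cite{BK} conjectured that the marked length spectrum determines a negatively curved metric. Otal and Croke proved this for surfaces. Guillarmou and Lefeuvre \cite{GL} proved it locally in all dimensions, and Guillarmou, Knieper and Lefeuvre \cite{GKL} made the local result uniform. Rigidity of the marked action spectrum of autonomous magnetic systems is studied in \cite{BMR}. Theorem~\ref{t1} does not depend on the Burns--Katok conjecture. The scattering map determines the metric at the initial time, and the local theorem then propagates this information along the interval.

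Our method is an expansion for fast trajectories or, in terms of \eqref{brinkmann}, an expansion at zero momentum along $\p_z$. At speed $k$, the metric, the magnetic potential and the electric potential enter the action at the orders $k^2$, $k$ and $1$, and we recover them in this order. The fact that minimizers are quasi-geodesics goes back to Morse and was used for Lagrangian systems by Boyland and Gol\'e \cite{BG}. Trajectories that follow a prescribed sequence of closed orbits of a slowly varying system are familiar from the study of energy growth \cite{BrG,GT}. We use such trajectories as probes. A long run along one closed geodesic serves as a clock, and a shorter run along another one, inserted at a chosen point, measures the geometry at a single time.

\subsection{Outline of the paper}

Section~\ref{sec_prelim} collects the results that we need on negative curvature and relates the scattering map to the least action. Fast minimizers are analysed in Section~\ref{sec_fast}. Theorem~\ref{t1} and Corollary~\ref{cor} are proved in Section~\ref{sec_t1}, and Theorem~\ref{t2} in Section~\ref{sec_t2}.

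\section{Preliminaries}\label{sec_prelim}

\subsection{Geometry of negatively curved manifolds}

Fix a negatively curved reference metric on $N$, with norm $|\cdot|$ and distance $d$ on $\tN$, and fix a point $o\in\tN$. The letter $C$ denotes positive constants that may change from line to line.

We use the following standard facts, see \cite{BH,CDP}. The group $\Gamma$ has trivial centre. Each $\gamma\neq1$ has an axis with endpoints $\gamma^\pm$ at infinity, and the points $\gamma^+$ are dense in the boundary of $\tN$. Two non-trivial elements either have a non-trivial power in common or have no endpoint in common. In the second case we call them \emph{independent}. Every non-trivial element is independent of some other element. By the Morse lemma, quasi-geodesics with the same endpoints are at bounded Hausdorff distance. By the local-to-global principle, a path that is a quasi-geodesic on all subintervals of a sufficiently large fixed length is a quasi-geodesic. In both statements the bounds depend only on the quasi-geodesic constants.

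We also use three rigidity results for closed negatively curved manifolds.
\begin{itemize}
\item[(R1)] Every negatively curved metric has a $C^\infty$ neighbourhood in which any two metrics with the same marked length spectrum are isometric, by a diffeomorphism homotopic to the identity \cite[Theorem 1.2]{GKL}.
\item[(R2)] A smooth function whose integrals over all closed geodesics vanish is zero. A smooth one-form with this property is exact \cite{GK,CS}.
\item[(R3)] Two negatively curved metrics on an orientable surface with the same marked length spectrum are isometric, by a diffeomorphism homotopic to the identity \cite{Cr,Ot}.
\end{itemize}

\begin{lemma}\label{lem_iso}
Between two negatively curved metrics on $N$ there is at most one isometry homotopic to the identity. If $g_t$ and $g'_t$ are smooth families of negatively curved metrics and such an isometry $\psi_t$ exists for each $t$, then $\psi_t(x)$ is smooth in $(t,x)$.
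\end{lemma}

\begin{proof}
Choose independent $\gamma_1,\gamma_2$. The function $\sum_i d_{g_t}(x,\gamma_ix)^2$ is smooth in $(t,x)$ and proper on $\tN$. By the second variation formula, the Hessian of the $i$th term is non-negative and vanishes only on vectors tangent to the $g_t$-axis of $\gamma_i$. The sum therefore has a positive definite Hessian, and it has a unique critical point $o_t$, which is smooth in $t$. The vectors $\exp_{o_t}^{-1}(\gamma o_t)$, $\gamma\in\Gamma$, are smooth in $t$, and they span $T_{o_t}\tN$ because the action is cocompact. Define $o'_t$ and the corresponding vectors for $g'_t$ in the same way.

An isometry homotopic to the identity has a lift that commutes with $\Gamma$. This lift sends $o'_t$ to $o_t$, and each of the above vectors to its counterpart. Hence its differential at $o'_t$ is uniquely determined and smooth in $t$. The exponential maps then give both claims.
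\end{proof}

\subsection{The gauge and the least action}

\begin{lemma}\label{lem_gauge}
Gauge equivalent Lagrangians have the same scattering map.
\end{lemma}

\begin{proof}
Relate curves by $y(\theta(t))=\psi_t(x(t))$. By \eqref{gauge}, the $L'$-action of $x$ and the $L$-action of $y$ differ by the values of $f$ at the endpoints. Thus solutions correspond to solutions. The momenta are related by $p'=(d\psi_t)^*p+d_xf$, and this is the identity at $t=0$ and $t=T'$.
\end{proof}

For $x,y\in\tN$, let $S(x,y)$ be the least $L$-action of a curve $[0,T]\to\tN$ from $x$ to $y$. By Tonelli's theorem it is attained by a smooth solution, which we call a \emph{minimizer}. Write $D_t$ for the covariant derivative of the frozen metric $g_t$. The Euler--Lagrange equation gives
\begin{equation}\label{EL}
|D_t\dot x|\leq C(1+|\dot x|),\qquad\text{and hence}\qquad \Big|\frac{d}{dt}\log\big(1+|\dot x|^2_{g_t}\big)\Big|\leq C.
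\end{equation}

\begin{lemma}\label{lem_qg}
There is $C$ such that every minimizer with $\lambda=d(x(0),x(T))\geq C$ satisfies
\[
\frac{\lambda}{C}\leq|\dot x|\leq C\lambda,\qquad \Big|\frac{d}{dt}|\dot x|_{g_t}\Big|\leq C\lambda,\qquad d(x(s),x(t))\geq\frac{\lambda}{C}|t-s|.
\]
\end{lemma}

\begin{proof}
The curve minimizes the action on each subinterval $[s,t]$. Comparison with a geodesic of the reference metric gives
\begin{equation}\label{compare}
\int_s^t|\dot x|^2\leq C\Big(\frac{d(x(s),x(t))^2}{t-s}+t-s\Big).
\end{equation}
Taking $[s,t]=[0,T]$, we see that the speed is at most $C\lambda$ at some time. It is also at least $\lambda/T$ at some time. The first two claims now follow from \eqref{EL}. The third follows by inserting the lower bound for the speed in \eqref{compare}.
\end{proof}

\begin{lemma}\label{lem_data}
Suppose that $\Phi_L=\Phi_{L'}$ outside a compact set. Then there is a constant $\kappa$ such that, whenever $d(x,y)$ is large enough,
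\[
S'(x,y)=S(x,y)+\kappa,
\]
and each $L$-minimizer from $x$ to $y$ has the same initial and final momenta as some $L'$-minimizer from $x$ to $y$.
\end{lemma}

\begin{proof}
Let $\widetilde\Phi$ and $\widetilde\Phi'$ be the scattering maps on $T^*\tN$. They commute with $\Gamma$. For large $R$ they cover the same map on $\Omega=\{|p|>R\}$, and $\Omega$ is connected since $n\geq2$. Hence $\widetilde\Phi'=\delta\widetilde\Phi$ on $\Omega$ for some $\delta\in\Gamma$. By equivariance $\delta$ is central, so $\delta=1$.

Let $\mathcal S(x,p)$ be the $L$-action of the solution with initial state $(x,p)$. The first variation formula gives $d\mathcal S=\widetilde\Phi^*\alpha-\alpha$, where $\alpha=p\,dx$. Thus $\mathcal S'-\mathcal S$ equals a constant $\kappa$ on $\Omega$. By Lemma~\ref{lem_qg}, the minimizers of both Lagrangians between distant points start in $\Omega$. They are therefore found by minimizing $\mathcal S$, respectively $\mathcal S+\kappa$, over the same set of covectors at $x$.
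\end{proof}

\section{Asymptotics of fast minimizers}\label{sec_fast}

In this section $L$ is any mechanical Lagrangian on $[0,T]$. We write $\ell_t=\ell_{g_t}$. Since $g_t\leq e^{C|t-s|}g_s$, the function $t\mapsto\ell_t(\gamma)$ is positive and Lipschitz for $\gamma\neq1$. By subadditivity,
\begin{equation}\label{stable}
d_{g_t}(o,\gamma^jo)\geq|j|\,\ell_t(\gamma),\qquad j\in\Z.
\end{equation}

\subsection{Words and their energy}

A \emph{word} is a list $\w=(\gamma_1,a_1;\dots;\gamma_m,a_m)$ of letters $\gamma_i\in\Gamma\setminus\{1\}$ and weights $a_i\geq0$. We require that consecutive letters are independent, that $a_i>0$ for $1<i<m$, and that $a=\sum a_i>0$.

Let $k\to\infty$, possibly along a subsequence, and choose integers $k_i\geq0$ with $k_i/k\to a_i$. Put $K=\sum k_i$. For $0\leq j\leq K$, let $y_j$ be the image of $o$ under the product of the first $j$ factors of $\gamma_1^{k_1}\cdots\gamma_m^{k_m}$. For large $k$,
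\begin{equation}\label{wordpath}
C^{-1}|j_1-j_2|-C\leq d(y_{j_1},y_{j_2})\leq C|j_1-j_2|,
\end{equation}
with $C$ independent of $k$. Indeed, each block $\gamma_i^{k_i}$ gives a uniform quasi-geodesic, and so do two consecutive blocks, because their letters are independent. The interior blocks become arbitrarily long, so the local-to-global principle applies.

We say that a sequence of minimizers $x_k$ \emph{follows} $\w$ if $d(x_k(0),y_0)$ and $d(x_k(T),y_K)$ are bounded. The \emph{energy} of $\w$ is
\begin{equation}\label{energy}
E(\w)=\min\ \frac12\sum_{i=1}^m\frac{a_i^2}{\tau_i},\qquad \tau_i=\int_{t_{i-1}}^{t_i}\frac{dt}{\ell_t(\gamma_i)^2}.
\end{equation}
The minimum is over the partitions $0=t_0\leq\dots\leq t_m=T$, and terms with $a_i=0$ are omitted.

\begin{lemma}\label{lem_limit}
If $x_k$ follows $\w$, then $k^{-2}S(x_k(0),x_k(T))\to E(\w)$. Moreover, along a subsequence, $k^{-1}|\dot x_k|_{g_t}$ converges uniformly to a positive Lipschitz function $\sigma$, and there is a minimizing partition in \eqref{energy} such that
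\begin{equation}\label{speed}
\sigma(t)=\frac{a_i}{\tau_i\,\ell_t(\gamma_i)},\qquad t_{i-1}<t<t_i.
\end{equation}
\end{lemma}

\begin{proof}
We begin with the upper bound. Take a minimizing partition, and define $\nu$ by $\nu(0)=0$ and $\dot\nu=a_i\tau_i^{-1}\ell_t(\gamma_i)^{-2}$ on its $i$th interval. Refine the partition so that its mesh is at most $\delta$. To each interior partition point $s$ assign a point $y_j$ with $j/k\to\nu(s)$, and to $0$ and $T$ assign the endpoints of $x_k$. On each small interval $[s,t]$, join the assigned points by a shortest $g_s$-geodesic with constant speed. If $[s,t]$ lies in the $i$th interval, the action of this piece is at most
\[
k^2e^{C\delta}\,\frac{\ell_s(\gamma_i)^2(\nu(t)-\nu(s))^2}{2(t-s)}+o(k^2).
\]
Summing and letting first $k\to\infty$ and then $\delta\to0$, we obtain that the upper limit of $k^{-2}S(x_k(0),x_k(T))$ is at most $E(\w)$.

For the lower bound, note that the curves $r\mapsto x_k(r/k)$ are uniform quasi-geodesics by Lemma~\ref{lem_qg} and \eqref{wordpath}. The Morse lemma gives indices $j_k(t)$ with $j_k(0)=0$, $j_k(T)=K$ and $d(x_k(t),y_{j_k(t)})\leq C$. It follows that
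\begin{equation}\label{index}
C^{-1}k|t-s|-C\leq|j_k(t)-j_k(s)|\leq Ck|t-s|+C.
\end{equation}
By the Arzel\`a--Ascoli argument, any subsequence has a further subsequence along which $j_k/k\to\mu$ and $k^{-1}|\dot x_k|_{g_t}\to\sigma$ uniformly. Here $\sigma$ is positive and Lipschitz, and $\mu:[0,T]\to[0,a]$ is bi-Lipschitz with $\mu(0)=0$ and $\mu(T)=a$. In particular $\mu$ is increasing. Define $t_i$ by $\mu(t_i)=a_1+\dots+a_i$.

If $t_{i-1}<s<t<t_i$, then $j_k(s)$ and $j_k(t)$ lie in the $i$th block for large $k$. By \eqref{stable}, the $g_s$-length of $x_k|_{[s,t]}$ is at least $|j_k(t)-j_k(s)|\ell_s(\gamma_i)-C$. Therefore
\[
e^{C(t-s)}\int_s^t\sigma\geq(\mu(t)-\mu(s))\,\ell_s(\gamma_i),
\]
and $\sigma\geq\ell_t(\gamma_i)\dot\mu$ almost everywhere on $(t_{i-1},t_i)$. The potentials contribute $O(k)$ to the action. By the Cauchy--Schwarz inequality, along the subsequence,
\[
\lim k^{-2}S(x_k(0),x_k(T))=\frac12\int_0^T\sigma^2\,dt\geq\frac12\sum_i\int_{t_{i-1}}^{t_i}\ell_t(\gamma_i)^2\dot\mu^2\,dt\geq\frac12\sum_i\frac{a_i^2}{\tau_i}\geq E(\w).
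\]
In view of the upper bound, all of these inequalities are equalities. Hence the partition is minimizing, $\dot\mu=a_i\tau_i^{-1}\ell_t(\gamma_i)^{-2}$, and \eqref{speed} holds.
\end{proof}

Under Hypothesis~\ref{hyp}, let $c_{t,\gamma}:[0,\ell_t(\gamma)]\to N$ be the oriented unit speed closed $g_t$-geodesic in the class of $\gamma$. It depends smoothly on $t$, up to the choice of a starting point.

\begin{lemma}\label{lem_average}
Assume Hypothesis~\ref{hyp}, and let $F$ be continuous on $[0,T]\times TN$. Along the subsequence constructed in Lemma~\ref{lem_limit},
\[
\int_0^TF(t,x_k,k^{-1}\dot x_k)\,dt\to\int_0^TM(t)\,dt,
\]
where, for $t_{i-1}<t<t_i$,
\[
M(t)=\frac1{\ell_t(\gamma_i)}\int_0^{\ell_t(\gamma_i)}F\big(t,c_{t,\gamma_i}(r),\sigma(t)\dot c_{t,\gamma_i}(r)\big)\,dr.
\]
\end{lemma}

\begin{proof}
First we note that $j_k(t)\geq j_k(s)-C$ for $s<t$. Indeed, $j_k$ ends at $K$ and has bounded jumps. So if $j_k(t)<j_k(s)$, it returns to within $C$ of $j_k(s)$ at some time in $[t,T]$. Then \eqref{index} gives $k(t-s)\leq C$, and hence $j_k(s)-j_k(t)\leq C$.

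Fix $t\in(t_{i-1},t_i)$. Move the curve $r\mapsto x_k(t+r/k)$ by the deck transformation that takes $y_{j_k(t)}$ to $o$. By \eqref{EL}, the resulting curves are precompact in $C^1_{\mathrm{loc}}(\R)$, and every limit is a $g_t$-geodesic with speed $\sigma(t)$. Such a limit stays at bounded distance from $\{\gamma_i^jo:j\in\Z\}$, so it is the $g_t$-axis of $\gamma_i$. By the first paragraph it has the positive orientation.

For fixed $R$, let $F_{k,R}(t)$ be the mean of $F(s,x_k(s),k^{-1}\dot x_k(s))$ over $s\in[t,t+R/k]$, where the integrand is extended by zero for $s>T$. We have shown that $\limsup_k|F_{k,R}(t)-M(t)|\leq C/R$ for almost every $t$. Also, $\int_0^TF_{k,R}\,dt$ differs from the integral in the statement by $O(R/k)$. The functions $F_{k,R}$ are uniformly bounded, so we may apply Fatou's lemma and let $R\to\infty$.
\end{proof}

\subsection{Short insertions}

Fix $\gamma\neq1$, which will serve as the clock, and define
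\begin{equation}\label{clock}
u(t)=\int_0^t\frac{ds}{\ell_s(\gamma)^2},\qquad U=u(T),\qquad \rho(u(t),h)=\frac{\ell_t(h)}{\ell_t(\gamma)}.
\end{equation}
The function $\rho(\cdot,h)$ is Lipschitz on $[0,U]$. If $h$ is not independent of $\gamma$, it is a constant that does not depend on the metrics.

Consider a word whose letters are equal to $\gamma$ for $i\in I_0$ and are independent of $\gamma$ for the remaining indices $i\in I_1$. Suppose that
\[
\sum_{i\in I_0}a_i=U,\qquad a_i=\eps b_i\quad\text{for }i\in I_1.
\]
The \emph{position} of the letter with index $i\in I_1$ is $\xi_i=\sum_{j\in I_0,\,j<i}a_j$.

\begin{lemma}\label{lem_insert}
As $\eps\to0$,
\[
E(\w)=\frac U2+\eps\sum_{i\in I_1}b_i\,\rho(\xi_i,\gamma_i)+O(\eps^{3/2}).
\]
For any minimizing partition and any $i\in I_1$, both $u(t_{i-1})$ and $u(t_i)$ are equal to $\xi_i+O(\eps^{1/2})$. The constants depend only on $L$, the letters and a bound for the $b_i$.
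\end{lemma}

\begin{proof}
Put $\Delta_i=u(t_i)-u(t_{i-1})$, so that $\sum\Delta_i=U$. By the mean value theorem, $\tau_i=\Delta_i/\rho_i^2$, where $\rho_i$ is a value of $\rho(\cdot,\gamma_i)$ on $[u(t_{i-1}),u(t_i)]$. In particular $\rho_i=1$ for $i\in I_0$. Thus
\[
2E(\w)=\min\sum_i\frac{(a_i\rho_i)^2}{\Delta_i}.
\]
Let $P=\sum_{I_1}b_i\rho(\xi_i,\gamma_i)$. Choose the $\Delta_i$ proportional to $a_i$ for $i\in I_0$ and to $a_i\rho(\xi_i,\gamma_i)$ for $i\in I_1$, with the common factor $U/(U+\eps P)$. Then $\rho_i=\rho(\xi_i,\gamma_i)+O(\eps)$ for $i\in I_1$, and
\[
2E(\w)\leq\frac{(U+\eps P)^2}{U}+O(\eps^2).
\]

For a minimizing partition we therefore have
\[
\sum_{i\in I_0}\frac{(a_i-\Delta_i)^2}{\Delta_i}=\sum_{i\in I_0}\frac{a_i^2}{\Delta_i}-2U+\sum_{i\in I_0}\Delta_i\leq2E(\w)-U=O(\eps).
\]
Hence $\Delta_i=a_i+O(\eps^{1/2})$ for $i\in I_0$, and $\Delta_i=O(\eps^{1/2})$ for $i\in I_1$. This proves the second claim and gives $\rho_i=\rho(\xi_i,\gamma_i)+O(\eps^{1/2})$ for $i\in I_1$. Finally, by the Cauchy--Schwarz inequality,
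\[
2E(\w)\geq\frac{(\sum a_i\rho_i)^2}{U}=\frac{(U+\eps P)^2}{U}+O(\eps^{3/2}).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec_t1}

\subsection{Recovery of the stable lengths}

By Lemmas~\ref{lem_data} and~\ref{lem_limit}, $E(\w)=E'(\w)$ for every word. For the one-letter word $(h,1)$ this says that
\begin{equation}\label{total}
\int_0^T\frac{dt}{\ell_t(h)^2}=\int_0^{T'}\frac{dt}{\ell'_t(h)^2},\qquad h\neq1.
\end{equation}
Fix $\gamma\neq1$ and use the notation \eqref{clock} for both Lagrangians. Then $U=U'$, and the equation $u(\theta(t))=u'(t)$ defines a $C^1$ diffeomorphism $\theta:[0,T']\to[0,T]$ with
\[
\dot\theta(t)=\ell_{\theta(t)}(\gamma)^2/\ell'_t(\gamma)^2.
\]
Let $h$ be independent of $\gamma$ and let $0<\xi<U$. Lemma~\ref{lem_insert}, applied to the word $(\gamma,\xi;h,\eps;\gamma,U-\xi)$, gives $\rho(\xi,h)=\rho'(\xi,h)$. For the other non-trivial $h$ this equality is automatic. Consequently
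\begin{equation}\label{samelengths}
\ell_{g'_t}=\ell_{\hat g_t}\quad\text{for all }t\in[0,T'],\qquad\text{where}\quad\hat g_t=\dot\theta(t)^{-1}g_{\theta(t)}.
\end{equation}
The metrics $\hat g_t$ are negatively curved and depend continuously on $t$ in the $C^\infty$ topology.

\subsection{Recovery of the metric}

\begin{lemma}\label{lem_ends}
We have $g'_0=\hat g_0$ and $g'_{T'}=\hat g_{T'}$.
\end{lemma}

\begin{proof}
Fix $x\in\tN$ and $h\neq1$. Let $x_k$ be an $L$-minimizer from $x$ to $h^kx$, with initial momentum $p_k$. For large $k$, Lemma~\ref{lem_data} gives an $L'$-minimizer with the same endpoints and the same initial momentum. Both sequences follow $(h,1)$. Along a subsequence, $p_k/k$ converges to some $p\in T_x^*\tN$. Let $\tau$ be the common value in \eqref{total}. By \eqref{speed} at $t=0$,
\[
|p|_{g_0}\,\ell_0(h)=\tau^{-1}=|p|_{g'_0}\,\ell'_0(h).
\]
Since $\ell'_0(h)=\dot\theta(0)^{-1/2}\ell_0(h)$, we obtain $|p|_{g'_0}=\dot\theta(0)^{1/2}|p|_{g_0}=|p|_{\hat g_0}$.

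The curves $r\mapsto x_k(r/k)$ converge to the $g_0$-geodesic ray with initial covector $p$. This ray stays at bounded distance from $\{h^jo:j\geq0\}$, so it ends at $h^+$. The points $h^+$ are dense at infinity. Hence the norms of $g'_0$ and $\hat g_0$ agree on a dense set of directions in $T_x^*\tN$, and $g'_0=\hat g_0$. For the final time we argue in the same way with the final momenta of minimizers from $h^{-k}x$ to $x$.
\end{proof}

Let $J$ be the set of $t\in[0,T']$ for which $g'_t=\psi_t^*\hat g_t$ with some diffeomorphism $\psi_t$ homotopic to the identity. By Lemma~\ref{lem_ends}, $0\in J$.

The set $J$ is open. Indeed, if $s\in J$, then $g'_t$ and $\psi_s^*\hat g_t$ both converge to the negatively curved metric $g'_s$ as $t\to s$. They have the same marked length spectrum by \eqref{samelengths}, so (R1) gives $t\in J$ for $t$ near $s$.

The set $J$ is also closed. If $s_j\in J$ and $s_j\to s$, the maps $\psi_{s_j}$ are uniformly bi-Lipschitz. A subsequence converges uniformly to a distance preserving bijection from $(N,g'_s)$ to $(N,\hat g_s)$ that is homotopic to the identity. It is smooth by the Myers--Steenrod theorem.

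Therefore $J=[0,T']$. In particular every $g'_t$ is negatively curved. It follows that $\ell_t(\gamma)$ and $\ell'_t(\gamma)$ are smooth in $t$, and so is $\theta$. By Lemma~\ref{lem_iso} the family $\psi_t$ is smooth, and by Lemmas~\ref{lem_iso} and~\ref{lem_ends} we have $\psi_0=\psi_{T'}=\id$.

We may thus replace $L$ by a gauge equivalent Lagrangian and assume that $T=T'$ and $g_t=g'_t$. After a common change of time in both Lagrangians we may also assume that $\ell_t(\gamma)=1$, so that $u(t)=t$ and $U=T$. By Lemma~\ref{lem_gauge}, Lemma~\ref{lem_data} applies to the new pair.

\subsection{Recovery of the magnetic potential}

We now have
\[
L'-L=B_t(v)+Q_t(x),
\]
with a one-form $B_t$ and a function $Q_t$. Let $x_k$ be an $L$-minimizer and $x'_k$ an $L'$-minimizer with the same endpoints. Each curve is a competitor for the other Lagrangian, so
\begin{equation}\label{sandwich}
\int_0^T(L'-L)(t,x'_k,\dot x'_k)\,dt\leq S'-S\leq\int_0^T(L'-L)(t,x_k,\dot x_k)\,dt,
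\end{equation}
where $S$ and $S'$ are evaluated at these endpoints. For distant endpoints the middle term is $\kappa$.

Write $\beta_t(h)$ for the integral of $B_t$ over $c_{t,h}$. Let both sequences follow a word, divide \eqref{sandwich} by $k$, and apply Lemma~\ref{lem_average} with $F=B_t(v)$. We find that
\begin{equation}\label{magsum}
\sum_i\int_{t_{i-1}}^{t_i}\frac{\beta_t(\gamma_i)}{\ell_t(\gamma_i)}\,\sigma(t)\,dt
\end{equation}
is non-negative for one minimizing partition and non-positive for another, possibly the same one. In each case $\sigma$ is continuous and satisfies \eqref{speed}. For the word $(\gamma,T)$ there is only one partition and $\sigma=1$. Hence
\begin{equation}\label{magzero}
\int_0^T\beta_t(\gamma)\,dt=0.
\end{equation}

Next let $h$ be independent of $\gamma$, let $0<s<T$, and take
\begin{equation}\label{threeword}
\w=(\gamma,s;h,\eps;\gamma,T-s).
\end{equation}
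A minimizing partition has $0<t_1<t_2<T$, and $t_1,t_2\to s$ as $\eps\to0$ by Lemma~\ref{lem_insert}. By \eqref{speed} and continuity, the values of $\sigma(t)/\sigma(0)$ on the three intervals are
\[
1,\qquad \frac{\ell_{t_1}(h)}{\ell_t(h)},\qquad \frac{\ell_{t_1}(h)}{\ell_{t_2}(h)}.
\]
Dividing \eqref{magsum} by $\sigma(0)$ and subtracting \eqref{magzero} leaves
\[
\int_{t_1}^{t_2}\Big(\frac{\ell_{t_1}(h)\beta_t(h)}{\ell_t(h)^2}-\beta_t(\gamma)\Big)dt+\Big(\frac{\ell_{t_1}(h)}{\ell_{t_2}(h)}-1\Big)\int_{t_2}^T\beta_t(\gamma)\,dt.
\]
We divide by $t_2-t_1$ and let $\eps\to0$. The limit does not depend on the choice of the partitions, and it has both signs. Therefore
\begin{equation}\label{magid}
\frac{\beta_s(h)}{\ell_s(h)}-\beta_s(\gamma)-\frac{\p_s\ell_s(h)}{\ell_s(h)}\int_s^T\beta_t(\gamma)\,dt=0.
\end{equation}

Replacing $h$ by $h^{-1}$ changes the sign of the first term and leaves the others unchanged. Thus $\beta_s(h)=0$. What remains of \eqref{magid} is a homogeneous linear differential equation for $\int_s^T\beta_t(\gamma)\,dt$, a function that vanishes at $s=T$. So $\beta_s(\gamma)=0$ as well. Hence $B_s$ has zero integral over every closed $g_s$-geodesic, and by (R2)
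\[
B_t=d_xf(t,\cdot),\qquad t\in[0,T].
\]
If $f$ is normalized to vanish at a fixed point of $N$, it is smooth in $(t,x)$.

\subsection{Recovery of the electric potential}

Put $L''=L'-\p_tf-d_xf(v)$. Then $L''-L=G_t(x)$, where $G=Q-\p_tf$. For distant $x$ and $y$ the least actions satisfy
\[
S''(x,y)-S(x,y)=\kappa+f(0,x)-f(T,y).
\]
Write $\bar G_t(h)$ for the mean of $G_t$ over $c_{t,h}$. We apply \eqref{sandwich} to the pair $L,L''$, and Lemma~\ref{lem_average} with $F=G_t(x)$.

First take minimizers from $x$ to $\gamma^ky$, where $x,y\in\tN$ are arbitrary. They follow $(\gamma,1)$, so both outer terms in \eqref{sandwich} have the same limit, and
\[
\kappa+f(0,x)-f(T,y)=\int_0^T\bar G_t(\gamma)\,dt.
\]
Hence $f(0,\cdot)$ and $f(T,\cdot)$ are constant, and $L''$ is gauge equivalent to $L'$. Moreover, $S''-S$ equals the constant $\int_0^T\bar G_t(\gamma)\,dt$ for all distant endpoints.

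Next take minimizers that follow \eqref{threeword}. Subtracting this constant in \eqref{sandwich}, we see that
\[
\int_{t_1}^{t_2}\big(\bar G_t(h)-\bar G_t(\gamma)\big)\,dt
\]
is non-negative for one minimizing partition and non-positive for another. Dividing by $t_2-t_1$ and letting $\eps\to0$ gives $\bar G_s(h)=\bar G_s(\gamma)$. This equality is automatic when $h$ is not independent of $\gamma$. By (R2), $G_s$ is equal to the constant $\bar G_s(\gamma)$. Thus $L''-L$ is a function of $t$ alone, and it is the derivative of a function of $t$. It follows that $L''$ is gauge equivalent to $L$, and Theorem~\ref{t1} is proved. \qed

\subsection{Proof of Corollary \ref{cor}}

On a vector $\p_t+\zeta\p_z+v$, the quadratic form $\bar g_L$ takes the value $2(L(t,x,v)-\zeta)$. By Eisenhart's correspondence \cite{Ei,DBKP}, the null geodesics that are not tangent to $\p_z$ can be parametrized as $(t,z(t),x(t))$, where $x$ solves the Euler--Lagrange equation and $\dot z=L$. The restriction of the dual covector to a level set of $t$ is $p-dz$. The scattering relation thus records $\Phi_L$ together with the action of each trajectory.

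By Theorem~\ref{t1}, \eqref{gauge} holds with $\psi_0=\psi_{T'}=\id$ and with $f$ constant at both end times. We normalize $f(0,\cdot)=0$. The equality of the actions then gives $f(T',\cdot)=0$. The map
\[
\Psi(t,z,x)=\big(\theta(t),\,z-f(t,x),\,\psi_t(x)\big)
\]
is the identity on the boundary. Evaluating on $\p_t+\zeta\p_z+v$ and using \eqref{gauge}, we obtain $\Psi^*\bar g_L=\dot\theta\,\bar g_{L'}$. \qed

\medskip
We end the section with two examples.

\begin{example}
Let $g$ be a fixed negatively curved metric. Suppose that Newton's equation $D_t\dot x=-\nabla V_t(x)$ has the same time-$T$ map as the geodesic equation outside a compact set. By Theorem~\ref{t1}, $g=\dot\theta^{-1}\psi_t^*g$. Comparing volumes gives $\dot\theta=1$, and Lemma~\ref{lem_iso} gives $\psi_t=\id$. Then \eqref{gauge} shows that $d_xf=0$ and $V=-\p_tf$. Thus the force $\nabla V_t$ vanishes identically.
\end{example}

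\begin{example}\label{ex_product}
Let $N=N_1\times N_2$, where each $(N_i,g^i)$ is a circle or a closed hyperbolic surface. Take $A=0$, $V=0$ and
\[
g_t=\alpha_1(t)^{-1}g^1\oplus\alpha_2(t)^{-1}g^2,\qquad \alpha_i>0.
\]
These metrics have non-positive curvature. The motions in the two factors are independent, so $\Phi_L$ depends only on the two integrals $\int_0^T\alpha_i\,dt$. On the other hand, for non-trivial $\gamma_i\in\pi_1(N_i)$, the range of the function $t\mapsto\ell_t(\gamma_1)/\ell_t(\gamma_2)$ is gauge invariant. A constant and a non-constant ratio $\alpha_1/\alpha_2$, with the same two integrals, therefore give inequivalent Lagrangians with the same scattering map.
\end{example}

\section{Proof of Theorem \ref{t2}}\label{sec_t2}

\subsection{Cyclic words}

We use Section~\ref{sec_fast} with $T=1$. Call a word \emph{cyclic} if its weights are positive and either $m=1$ or $\gamma_m$ is independent of $\gamma_1$. If $m>1$, its \emph{rotations} are the words
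\[
(\gamma_i,a_i-b;\ \gamma_{i+1},a_{i+1};\ \dots;\ \gamma_{i-1},a_{i-1};\ \gamma_i,b),\qquad 0\leq b\leq a_i,
\]
with indices taken modulo $m$. A one-letter word is its own only rotation.

\begin{lemma}\label{lem_cyclic}
Let $\w$ be cyclic, let $k_i/k\to a_i$, and put $w_k=\gamma_1^{k_1}\cdots\gamma_m^{k_m}$. Then $k^{-2}\mathcal A_L(w_k)$ converges to the infimum of $E$ over the rotations of $\w$.
\end{lemma}

\begin{proof}
Each rotation is realized by cyclic permutations $\tilde w_k$ of the products $w_k$. These are conjugate to $w_k$, so $\mathcal A_L(w_k)\leq S(o,\tilde w_ko)$. Lemma~\ref{lem_limit} now gives the upper bound.

For the lower bound, extend the points $y_j$ to all $j\in\Z$ by $y_{j+K}=w_ky_j$. Since the word is cyclic, \eqref{wordpath} holds for all indices. It follows that $d(x,w_kx)\geq k/C$ for every $x\in\tN$. Let $x_k$ attain $\mathcal A_L(w_k)$, and extend it to $\R$ by $x_k(t+1)=w_kx_k(t)$. By periodicity it is a minimizer on every interval of length one. Its action on such an interval is $O(k^2)$, so the distance between the endpoints is comparable to $k$.

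By Lemma~\ref{lem_qg} and the local-to-global principle, the curves $r\mapsto x_k(r/k)$ are uniform quasi-geodesics on $\R$ for large $k$. They have the same endpoints $w_k^\pm$ as the paths $(y_j)$. By the Morse lemma, after a translation by a power of $w_k$, the point $x_k(0)$ is at bounded distance from some $y_j$ with $0\leq j<K$. Then $x_k(1)$ is at bounded distance from $y_{j+K}$.

Any subsequence has a further subsequence along which $j$ lies in a fixed block and $j/k$ converges. After applying a deck transformation, $x_k|_{[0,1]}$ follows a rotation of $\w$ along this subsequence. Lemma~\ref{lem_limit} gives the lower bound.
\end{proof}

\subsection{Synchronization of the clocks}

Fix $\gamma\neq1$ and define $u$ and $\rho$ by \eqref{clock} for all $t\in\R$. Then $u(t+1)=u(t)+U$, and $\rho(\cdot,h)$ has period $U$. Lemma~\ref{lem_cyclic} for the word $(\gamma,1)$ gives $U=U'$.

Let $h_1,\dots,h_m$ be independent of $\gamma$, with repetitions allowed. Let $\xi_1,\dots,\xi_m$ be distinct points of $\R/U\Z$ and let $b_i>0$. Form the cyclic word in which $\gamma$ has total weight $U$ and $h_i$ is inserted at the position $\xi_i$ with weight $\eps b_i$. A rotation adds a common number $\vartheta$ to all positions, and every $\vartheta$ occurs. It may also split one inserted letter between the positions $0$ and $U$, where $\rho$ has the same value. Since Lemma~\ref{lem_insert} is uniform over the rotations, the infimum in Lemma~\ref{lem_cyclic} equals
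\[
\frac U2+\eps\min_\vartheta\sum_ib_i\,\rho(\xi_i+\vartheta,h_i)+O(\eps^{3/2}).
\]
The minimum in this formula is therefore the same for $\rho$ and $\rho'$. By continuity the points $\xi_i$ need not be distinct. Passing to the limit in Riemann sums, we obtain
\begin{equation}\label{support}
\min_\vartheta\sum_i\int_0^U\varphi_i(\xi)\rho(\xi+\vartheta,h_i)\,d\xi=\min_\vartheta\sum_i\int_0^U\varphi_i(\xi)\rho'(\xi+\vartheta,h_i)\,d\xi
\end{equation}
for all continuous non-negative functions $\varphi_i$ on $\R/U\Z$. Taking $m=1$ and $\varphi_1=1$ shows that $\rho(\cdot,h)$ and $\rho'(\cdot,h)$ have the same mean. Adding constants to the $\varphi_i$ thus changes both sides by the same amount, and \eqref{support} holds for all real continuous $\varphi_i$.

Consider $X=(\rho(\cdot,h_i))_i$ and $X'=(\rho'(\cdot,h_i))_i$ as elements of $L^2(\R/U\Z;\R^m)$. With $\varphi=-X$, equation \eqref{support} gives
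\[
\|X\|^2=\max_\vartheta\langle X,X(\cdot+\vartheta)\rangle=\max_\vartheta\langle X,X'(\cdot+\vartheta)\rangle\leq\|X\|\,\|X'\|.
\]
By symmetry $\|X\|=\|X'\|$. So there is equality in the Cauchy--Schwarz inequality, and $X'(\cdot+\vartheta)=X$ for some $\vartheta$. The set of such $\vartheta$ is compact, and it shrinks when more letters are added. Hence a single $\vartheta$ satisfies $\rho'(\cdot+\vartheta,h)=\rho(\cdot,h)$ for all $h$ independent of $\gamma$, and then for all $h\neq1$.

Define $\theta$ by $u(\theta(t))=u'(t)-\vartheta$. It is an increasing $C^1$ diffeomorphism with $\theta(t+1)=\theta(t)+1$ and $\dot\theta(t)=\ell_{\theta(t)}(\gamma)^2/\ell'_t(\gamma)^2$. For every $h\neq1$,
\[
\ell'_t(h)=\ell'_t(\gamma)\,\rho(u(\theta(t)),h)=\dot\theta(t)^{-1/2}\ell_{\theta(t)}(h).
\]
This is the first claim of Theorem~\ref{t2}.

If both Lagrangians satisfy Hypothesis~\ref{hyp}, then $\ell_t(\gamma)$ and $\ell'_t(\gamma)$ are smooth in $t$, and so is $\theta$. On an orientable surface, (R3) gives diffeomorphisms $\psi_t$ that are homotopic to the identity and satisfy \eqref{gaugemetric}. By Lemma~\ref{lem_iso} they are smooth in $t$ and unique, hence periodic. \qed

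\end{document}
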